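\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title{Which Complexes Can Be Built from Spheres\\ by Homotopy Limits?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected finite complex can be built from spheres by homotopy limits alone if and only if it is nilpotent. Every nilpotent finite-dimensional complex can be built in this way, however many cells it has. If extensions by fibrations are also allowed, then a connected finite-dimensional complex can be built exactly when its fundamental group has no nontrivial perfect subgroup. Any infinite set of spheres suffices. On the other hand, there is a simply-connected space of finite type which satisfies the conclusion of the Sullivan conjecture but is not spherically resolvable.
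\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 55P60\quad Secondary: 55Q05, 55S37

\section*{Discussion of Results}

Every CW complex is assembled from spheres by homotopy colimits. For the study of maps \emph{into} a complex one would rather assemble it by homotopy limits, since information about $\map_*(X,S^n)$ would then pass to $\map_*(X,K)$. Strom \cite{S1} showed that something of this kind is possible for nilpotent finite complexes, provided that one passes to loop spaces. In this paper we determine exactly which finite complexes can themselves be so assembled.

We use the language of \cite{S1}. Spaces, maps and homotopy limits are pointed, $\sim$ denotes weak equivalence, and nilpotent spaces are connected. A \textbf{resolving class} is a nonempty class of spaces closed under weak equivalences and homotopy limits. It is \textbf{strong} if it contains the total space of a fibration whenever it contains the base and the fiber. Write $\cS$ for the resolving class generated by the spheres and $\bS$ for the strong resolving class that they generate. A space $K$ is \textbf{spherically resolvable} if some $\om^kK$ lies in $\bS$.

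The main theorem of \cite{S1} concerns a nilpotent space $K$ of cone length $n$ with respect to finite type wedges of spheres. It asserts that $\om^nK\in\cS$, that $\om K\in\bS$, and that $K$ lies in the strong resolving class $\cS^\vee$ generated by the simply-connected finite type wedges of spheres. The later papers \cite{S2,S3} reach finite-dimensional complexes, but for the particular classes $\{K\mid \map_*(X,K)\sim *\}$ with $X$ of finite type.

We measure spaces by their \textbf{cell length} $\ell(K)$. This is the least $n$ for which there are spaces
\[
*=K_0\subseteq K_1\subseteq\cdots\subseteq K_n\sim K
\]
with $K_i$ obtained by attaching a set of cells to $K_{i-1}$. The number and the dimensions of the cells are unrestricted. Thus $\ell(K)\leq\dim K+1$, and $\ell(K)$ is at most the cone length used in \cite{S1}. A space has \textbf{finite type} if it is equivalent to a CW complex with finite skeleta. A group is \textbf{hypoabelian} if it has no nontrivial perfect subgroup.

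\begin{thrm}\label{main}
Let $K$ be a connected space with $\ell(K)<\infty$.
\begin{enumerate}
\item[\rm(a)] If $K$ is nilpotent, then $K\in\cS$. If $K$ has finite type, the converse holds as well.
\item[\rm(b)] $K\in\bS$ if and only if $\pi_1(K)$ is hypoabelian.
\item[\rm(c)] In all cases, $\om K\in\cS$.
\end{enumerate}
\end{thrm}

Part (a) removes the loops, the extensions and the finite type hypothesis from the theorem of \cite{S1}, and it shows that $\cS^\vee=\bS$. The spaces of finite cone length considered there all have finite type, so for them Theorem \ref{main} settles membership in both $\cS$ and $\bS$. We do not determine which non-nilpotent spaces of infinite type lie in $\cS$.

\medskip\noindent\textbf{Examples}\quad
The complexes $\mathbb RP^2$, $S^1\vee S^1$ and $S^1\vee S^2$ are in $\bS$ but not in $\cS$. The Poincar\'e homology sphere is in neither class, so the single loop in (c) is needed.

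\medskip
For nilpotent spaces it is enough to bound the dimension homologically, one prime at a time.

\begin{thrm}\label{bounded}
Let $K$ be nilpotent, and suppose that for each prime $p$ the groups $H_i(K;\FF_p)$ vanish for all large $i$. Then $K\in\cS$.
\end{thrm}

We can also say exactly which spheres are needed.

\begin{thrm}\label{few}
Let $N$ be a set of positive integers.
\begin{enumerate}
\item[\rm(a)] If $N$ is infinite, then every nilpotent finite complex is the homotopy limit of a single diagram of finite products of spheres $S^n$ with $n\in N$. Consequently these spheres generate $\cS$ as a resolving class.
\item[\rm(b)] If $N$ is finite, then the strong resolving class generated by these spheres omits some sphere.
\end{enumerate}
\end{thrm}

\begin{cor}\label{appl}
Let $K$ be connected with $\ell(K)<\infty$.
\begin{enumerate}
\item[\rm(a)] Suppose that a map $A\to B$ of CW complexes induces a weak equivalence $\map_*(B,S^n)\to\map_*(A,S^n)$ for infinitely many $n$. If $K$ is nilpotent, then $\map_*(B,K)\to\map_*(A,K)$ is a weak equivalence.
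\item[\rm(b)] Suppose that $X$ is a CW complex with $\map_*(X,S^n)\sim*$ for infinitely many $n$. If $\pi_1(K)$ is hypoabelian, or if $X$ is simply-connected, then $\map_*(X,K)\sim*$.
\end{enumerate}
\end{cor}

Part (a) depends on avoiding extensions, because the spaces that are local with respect to a map need not form a strong resolving class. Part (b) answers the question about finite-dimensional targets raised in \cite{S1}, which was answered in \cite{S3} for $X$ of finite type. It also shows that the `sphere code' $\{n\mid\map_*(X,S^n)\sim*\}$ is either finite or everything, which answers a question in \cite[\S4.2]{S3}.

By Miller's theorem \cite{Miller}, every $K\in\bS$ satisfies $\map_*(B\ZZ/q,K)\sim*$ for all primes $q$. In view of Theorem \ref{bounded}, one might hope that this is the only obstruction for simply-connected spaces of finite type. It is not, even after looping.

\begin{thrm}\label{counter}
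There is a simply-connected space $E$ of finite type such that $\map_*(B\ZZ/q,E)\sim*$ for every prime $q$, but $\om^kE\notin\bS$ for every $k\geq0$.
\end{thrm}

The proof of Theorem \ref{main} is an induction on cell length, and its initial case takes the most work.

\begin{prop}\label{wedge}
Every simply-connected wedge of spheres, of any cardinality, is in $\cS$.
\end{prop}

Several of our tools are adapted from earlier work. The resolution in Section 1 is a cubical variant of the resolutions by injectives in \cite{Bcos}. Lemma \ref{cobar} is a relative form of the construction of Barratt and Hopkins used in \cite{S1,S3}. Proposition \ref{nilp} uses the description of homology localization by systems of equations (cf.\ \cite{FOS}), and the comparison with nilpotent completion in its proof goes back to \cite{Btow}. The treatment of connected covers in Lemma \ref{detect} follows Zabrodsky and Neisendorfer \cite{Neis}.

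\section{Proof of Proposition \ref{wedge}}

A resolving class is closed under products, homotopy fibers and loop spaces. It is also closed under homotopy retracts: if $X\xrightarrow{i}Y\xrightarrow{r}X$ is homotopic to the identity, then $X$ is the homotopy limit of the tower $Y\xleftarrow{ir}Y\xleftarrow{ir}\cdots$. In particular every discrete pointed set is in $\cS$, being a retract of a power of $\om S^1\sim\ZZ$.

Write $Z_p$ for the Bousfield--Kan $p$-completion of a space $Z$, and $\widehat Z=\prod_pZ_p$. We use the following facts about nilpotent spaces \cite[Ch.~VI]{BK}. The map $Z\to Z_p$ is a mod $p$ homology equivalence, and it is a weak equivalence if the homotopy groups of $Z$ are Ext-$p$-complete. A map is a mod $p$ homology equivalence if and only if its $p$-completion is a weak equivalence. There are natural exact sequences
\begin{equation}\label{ses}
0\to\Ext(\ZZ/p^\infty,\pi_nZ)\to\pi_n(Z_p)\to\Hom(\ZZ/p^\infty,\pi_{n-1}Z)\to0 .
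\end{equation}
Finally, $Z$ is the homotopy pullback of $Z_\QQ\to(\widehat Z)_\QQ\leftarrow\widehat Z$; this is the arithmetic square of \cite{DDK}. None of these facts requires finite type.

\begin{lem}\label{arith}
\begin{enumerate}
\item[\rm(a)] If $Z$ is simply-connected and $Z_p\in\cS$ for all $p$, then $Z\in\cS$.
\item[\rm(b)] $\om(S^m_p)\in\cS$ for all $m\geq2$ and all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\geq3$ be odd, and consider the tower of power maps
\[
\om S^n\xleftarrow{\ 2\ }\om S^n\xleftarrow{\ 3\ }\om S^n\xleftarrow{\ 4\ }\cdots .
\]
Its towers of homotopy groups are pro-trivial except in degree $n-1$, where $\lim=0$ and $\lim^1=\Ext(\QQ,\ZZ)$. Thus $K(\Ext(\QQ,\ZZ),n-2)\in\cS$. Now $\Ext(\QQ,\ZZ)$ is a nonzero rational vector space. Taking loops, products and retracts, we find that $K(V,j)\in\cS$ for every rational vector space $V$ and every $j$. A simply-connected rational space is the homotopy limit of its Postnikov tower of principal fibrations, so it too is in $\cS$. Part (a) now follows from the arithmetic square.

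The same square identifies the fiber $F$ of $S^m\to\widehat{S^m}$ with the fiber of a map of simply-connected rational spaces, so $F\in\cS$. The fiber of $F\to S^m$ is $\om\widehat{S^m}$, and it has $\om(S^m_p)$ as a retract. This proves (b).
\end{proof}

For the rest of this section we fix $p$, work with simplicial sets, and write $H_*$ for reduced mod $p$ homology. Call a space \textbf{standard} if it is weakly equivalent to a product of Kan complexes
\[
Y=\prod_{m\geq2}\bigl(\om(S^m_p)\bigr)^{I_m}
\]
for some sets $I_m$. Such a space is connected and simple, and it is in $\cS$ by Lemma \ref{arith}. Its homotopy groups are Ext-$p$-complete, so $Y\sim Y_p$.

Let $\cC$ be the class of connected spaces $Z$ for which the Hurewicz map
\[
\pi_*\bigl((\s Z)_p\bigr)\longrightarrow H_*\bigl((\s Z)_p\bigr)\cong H_*(\s Z)
\]
is onto. It contains every connected space whose suspension is a wedge of spheres. Naturality of the Hurewicz map gives the following property.
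\begin{itemize}
\item[$(*)$] If $Z$ is connected and $H_*(Z)$ is spanned by the images of maps from spaces in $\cC$, then $Z\in\cC$.
\end{itemize}

\begin{lem}\label{standard}
\begin{enumerate}
\item[\rm(a)] Every $Z\in\cC$ has a map to a standard space which is injective on $H_*$.
\item[\rm(b)] Every standard space is in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Represent a homogeneous basis of $H_*(\s Z)$ by maps $S^{m_\alpha}\to(\s Z)_p$; here $m_\alpha\geq2$. Together they give a mod $p$ homology equivalence from $\bigvee S^{m_\alpha}$, so $(\s Z)_p\sim(\bigvee S^{m_\alpha})_p$. Projecting to the summands, we get maps $\s Z\to S^{m_\alpha}_p$ which induce the coordinate functions of the basis. All of them factor through the suspension of the adjoint map $Z\to\prod_\alpha\om(S^{m_\alpha}_p)$. That map is therefore injective on $H_*$.

(b) Let $Y$ be the product displayed above, and let $G_m$ be a Kan complex modelling $\om S^m$. Let $Y'\subseteq\prod_m G_m^{I_m}$ consist of the simplices $(y_m)$ such that each function $y_m$ on $I_m$ has finite image, and $y_m$ is constant at the basepoint for large $m$. Choosing $r$ and finite partitions of $I_2,\dots,I_r$ exhibits $Y'$ as a filtered union of finite products of the $G_m$. These products suspend to wedges of spheres by the James splitting. So $Y'$ is connected and simple, and $Y'\in\cC$ by $(*)$. It suffices to show that the map $Y'\to Y$ induced by completion is an isomorphism on $H_*$.

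On $\pi_j$ this map is the direct sum, over $2\leq m\leq j+1$, of the maps
\[
\{\text{functions }I_m\to A\text{ with finite image}\}\longrightarrow(A\otimes\ZZ_p)^{I_m},\qquad A=\pi_j(\om S^m).
\]
Since $A$ is finitely generated, multiplication by $p$ has the same finite kernel, and the same finite cokernel, on $A$ and on $A\otimes\ZZ_p$. Every function into a finite group has finite image. Hence the displayed map induces isomorphisms on the kernel and on the cokernel of multiplication by $p$. Its own kernel and cokernel are then uniquely $p$-divisible, so it induces isomorphisms on $\Hom(\ZZ/p^\infty,-)$ and $\Ext(\ZZ/p^\infty,-)$. By \eqref{ses}, $Y'_p\to Y_p$ is a weak equivalence.
\end{proof}

\begin{lem}\label{resolve}
If $Z\in\cC$, then $Z_p\in\cS$.
\end{lem}

\begin{proof}
We construct a diagram $T\mapsto Y_T$, indexed by the finite sets of positive integers, with $Y_\emptyset=Z$. For $T\neq\emptyset$ we require that $Y_T$ be standard and that
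\[
L_T:=\colim_{U\subsetneq T}Y_U\longrightarrow Y_T
\]
be a monomorphism which is injective on $H_*$.

Suppose this has been done for the proper subsets of $T$. Then $L_T$ is obtained from $Z$ by successive pushouts along the maps $L_U\to Y_U$, for $\emptyset\neq U\subsetneq T$ in order of size. So $L_T$ is connected. Since these maps are injective on $H_*$, the Mayer--Vietoris sequences show that $H_*(L_T)$ is spanned by the images of the $H_*(Y_U)$, $U\subsetneq T$. Hence $L_T\in\cC$ by Lemma \ref{standard}(b) and $(*)$. Lemma \ref{standard}(a) and a mapping cylinder now provide $Y_T$.

Let $RY=\FF_p[Y]/\FF_p[*]$ be the reduced free simplicial vector space on $Y$. An injection of chain complexes of vector spaces which is injective on homology is split. By the Dold--Kan correspondence, $RY_T=RL_T\oplus M_T$ for some simplicial vector space $M_T$. Put $M_\emptyset=RZ$. Since $R$ preserves colimits, induction gives an isomorphism of diagrams
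\[
RY_T\cong\bigoplus_{U\subseteq T}M_U .
\]
Fix $k\geq1$, and set $X_T=R^kY_T$ and $[n]=\{1,\dots,n\}$. Applying $R^{k-1}$ to the projections onto summands gives retractions $X_{T\cup\{n+1\}}\to X_T$, natural in $T\subseteq[n]$.

Let $P_n=\holim_{\emptyset\neq T\subseteq[n]}X_T$. There is a homotopy commutative square
\[
\begin{array}{ccc}
P_{n+1}&\longrightarrow&X_{\{n+1\}}\\
\big\downarrow&&\big\downarrow\\
P_n&\longrightarrow&\holim_{\emptyset\neq T\subseteq[n]}X_{T\cup\{n+1\}} .
\end{array}
\]
Composing with the retractions shows that $P_{n+1}\to P_n$ is homotopic to the composite $P_{n+1}\to X_{\{n+1\}}\to X_\emptyset\to P_n$. The retractions also show that $X_\emptyset\to P_n$ is injective on homotopy groups. So the cokernels of $\pi_*X_\emptyset\to\pi_*P_n$ form a tower whose maps are zero; note that all these spaces are simplicial abelian groups. The Milnor exact sequence gives
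\[
R^kZ\sim\holim_nP_n\sim\holim_{T\neq\emptyset}R^kY_T .
\]
The $p$-completion of a space $Y$ is, naturally, the homotopy limit of the cosimplicial space $R^{\bullet+1}Y$. Interchanging homotopy limits, we obtain $Z_p\sim\holim_{T\neq\emptyset}(Y_T)_p$. Each $(Y_T)_p\sim Y_T$ is in $\cS$, so $Z_p\in\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
A simply-connected wedge of spheres is in $\cC$ for every $p$. Apply Lemmas \ref{resolve} and \ref{arith}(a).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bounded}}

We need the following consequence of a theorem of Hopkins \cite[p.~222]{Hopkins}; see \cite[Prop.~5]{S1}.

\begin{prop}\label{desusp}
Let $\cR$ be a resolving class and $K$ a nilpotent space. If every finite wedge of copies of $\s K$ is in $\cR$, then $K\in\cR$.
\end{prop}

The next lemma takes the place of extensions by fibrations.

\begin{lem}\label{cobar}
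Let $\cR$ be a resolving class, and let $A\to V\to W$ be a cofiber sequence of simply-connected spaces. If $W\vee\bigvee_{i=1}^j\s A\in\cR$ for all $j\geq0$, then $V\in\cR$.
\end{lem}

\begin{proof}
For a finite set $T$ of positive integers, form $V_T$ by attaching to $V$ one cone on $A$ for each element of $T$. Once the first cone is attached, the other attaching maps become nullhomotopic. So for $T\neq\emptyset$ we have $V_T\sim W\vee\bigvee_{i=1}^{|T|-1}\s A\in\cR$.

The cube $(V_T)_{T\subseteq[n]}$ is strongly homotopy cocartesian, and each map $V\to V_{\{i\}}$ is $2$-connected. The higher Blakers--Massey theorem \cite[Thm.~2.3]{Good} says that such a cube whose initial maps are $k_i$-connected is $(1+\sum(k_i-1))$-cartesian. Thus $V\to\holim_{\emptyset\neq T\subseteq[n]}V_T$ is $(n+1)$-connected. Hence $V$ is the homotopy limit of the tower formed by these spaces, each of which is in $\cR$.
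\end{proof}

\begin{prop}\label{length}
If $K$ is nilpotent and $\ell(\s^rK)<\infty$ for some $r\geq0$, then $K\in\cS$.
\end{prop}

\begin{proof}
Note that suspension does not increase $\ell$, and that the cell length of a wedge is at most the supremum of the cell lengths of its summands.

We first show, by induction on $n$, that $\s^2L\in\cS$ for every space $L$ with $\ell(L)\leq n$. For $n\leq1$ this is Proposition \ref{wedge}. For $n\geq2$ there is a cofiber sequence $A\to L\to W$ with $\ell(A)\leq n-1$ and $W$ a wedge of spheres. The spaces $W\vee\bigvee_{i=1}^j\s A$ have cell length at most $n-1$, so their double suspensions are in $\cS$. Lemma \ref{cobar}, applied to $\s^2A\to\s^2L\to\s^2W$, completes the induction.

In particular, all finite wedges of copies of $\s^{r+2}K$ are in $\cS$. For $j\geq1$ a wedge of copies of $\s^jK$ is simply-connected. By Proposition \ref{desusp} and downward induction on $j$, all finite wedges of copies of $\s K$ are in $\cS$. One more application gives $K\in\cS$.
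\end{proof}

In the other direction we have the following.

\begin{prop}\label{nilp}
Let $K\in\cS$ be connected, with finitely generated fundamental group and countable homotopy groups. Then $K$ is nilpotent.
\end{prop}

\begin{proof}
The spaces $Y$ for which $\map_*(-,Y)$ takes integral homology equivalences of CW complexes to weak equivalences form a resolving class. It contains the spheres, by obstruction theory, so it contains $K$. We take $K$ to be a CW complex.

Let $x_1,\dots,x_r$ generate $G=\pi_1(K)$. Fix $n\geq1$, write $M=\pi_n(K)$ multiplicatively, and put $[y,g]=y\,(g\cdot y)^{-1}$ for $y\in M$ and $g\in G$.

\smallskip\noindent{\sc Claim}\ \
Consider a system of equations $y_j=m_jw_j$ $(j\in J)$ in unknowns $y_j$, where $m_j\in M$ and each $w_j$ is a finite product of terms $[y_i,g]^{\pm1}$ with $i\in J$ and $g\in G$. It has exactly one solution in $M$.

\smallskip\noindent{\sc Proof of Claim}\ \
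Let $y_j$ denote the $j$th sphere in $K\vee\bigvee_JS^n$, and form $K'$ by attaching an $(n+1)$-cell along each $y_j^{-1}m_jw_j$. The relative cellular boundary map of $(K',K)$ is minus the identity, so $K\to K'$ is a homology equivalence. Hence there is a retraction $K'\to K$, unique up to pointed homotopy. The solutions are exactly the restrictions of such retractions to the spheres. This proves the claim.

\smallskip
Let $\Gamma_1=M$, let $\Gamma_{k+1}$ be generated by the $[y,g]$ with $y\in\Gamma_k$ and $g\in G$, and let $\widehat M=\lim M/\Gamma_k$. The bracket $\Gamma_k\times G\to\Gamma_{k+1}/\Gamma_{k+2}$ is multiplicative in each variable. So each element of $\Gamma_{k+1}/\Gamma_{k+2}$ has the form $\prod_i[z_i,x_i]$ with $z_i\in\Gamma_k$. Moreover $[az,g]\equiv[a,g][z,g]$ modulo $\Gamma_{k+2}$ for $a\in M$ and $z\in\Gamma_k$, and $[z,g]$ is central modulo $\Gamma_{k+2}$. It follows that each $y\in\widehat M$ can be written
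\[
y=m_y\prod_{i=1}^r[a_i(y),x_i],\qquad m_y\in M,\quad a_i(y)\in\widehat M .
\]
Indeed, choose $m_y\equiv y$ modulo $\Gamma_2$ and start with $a_i=1$. If the equation holds modulo $\Gamma_{k+1}$, it can be corrected modulo $\Gamma_{k+2}$ by multiplying the $a_i$ by elements of $\Gamma_k$, and these corrections converge in $\widehat M$.

By the claim, there is a function $\sigma:\widehat M\to M$ with $\sigma(y)=m_y\prod_i[\sigma(a_i(y)),x_i]$ for all $y$. If $\sigma(y)\equiv y$ modulo $\Gamma_k$ for all $y$, then these equations give the same congruence modulo $\Gamma_{k+1}$. By induction $\sigma(y)$ maps to $y$. Thus $M\to\widehat M$ is onto, and $\widehat M$ is countable. This forces $\Gamma_k=\Gamma_{k+1}$ for some $k$.

Now express each $y\in\Gamma_k$ as a product of terms $[y',g]^{\pm1}$ with $y'\in\Gamma_k$. This is a system as in the claim, indexed by $\Gamma_k$, and it has both the tautological solution and the trivial one. Therefore $\Gamma_k=1$. Since $n$ was arbitrary, $K$ is nilpotent.
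\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Propositions \ref{length} and \ref{nilp}.

By lifting cells, we see that any connected covering space $K'$ of $K$ has $\ell(K')\leq\ell(K)+1$. So $\s K'\in\cS$ by (a), and the universal cover $\widetilde K$ is in $\cS$ as well. Since $\om K\sim\pi_1(K)\times\om\widetilde K$, this proves (c).

We turn to (b), taking $K$ to be a CW complex and writing $G=\pi_1(K)$. Suppose first that $G$ has a nontrivial perfect subgroup $P$. Let $K_P$ be the corresponding cover, and let $X$ be the homotopy fiber of the plus construction $K_P\to K_P^+$. Then $X$ is acyclic, so the strong resolving class $\{Y\mid\map_*(X,Y)\sim*\}$ contains the spheres, and hence all of $\bS$. The map $X\to K$ has image $P$ on fundamental groups, so it is essential. Thus $K\notin\bS$.

For the converse, let $D\subseteq G$ be the intersection of the kernels of the homomorphisms induced by all maps from $K$ to spaces in $\bS$. We will show that $D$ is perfect, and that $K\in\bS$ if $D=1$.

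For each $g\notin D$ choose a map which detects $g$, and take the product of these maps. We get $f:K\to B$ with $B\in\bS$ and $\ker f_*=D$, and we may take $B$ to be a CW complex. The basepoint component of $B$ is a retract of $B$. Its connected covers are in $\bS$, because discrete sets are. So we may assume that $B$ is connected and that $f_*$ is onto. Put $Q=G/D=\pi_1(B)$. Then $f$ lifts to a $Q$-equivariant map $\tilde f:K_D\to\widetilde B$, where $K_D$ is the cover with fundamental group $D$.

Let $F$ be a connected space in $\bS$ with an action of $Q$, which need not fix the basepoint, and let $u:K_D\to F$ be equivariant. The bundle $F\to\widetilde B\times_QF\to B$ shows that $\widetilde B\times_QF\in\bS$. The map $(\tilde f,u)$ descends to
\[
f_u:K\longrightarrow\widetilde B\times_QF .
\]
By the definition of $D$, the map $f_u$ kills $D$. The covering $\widetilde B\times F\to\widetilde B\times_QF$ is injective on fundamental groups, so $u_*:D\to\pi_1(F)$ must be trivial.

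Take for $F$ the space of paths from the south pole to the north pole in the unreduced suspension of $K_D$, and let $u(x)$ be the meridian through $x$. This construction is $Q$-equivariant, and $F\sim\om\s K_D\in\cS$. Under this equivalence $u$ is the suspension map $K_D\to\om\s K_D$, which induces abelianization on fundamental groups. Therefore $D$ is perfect.

If $G$ is hypoabelian, it follows that $D=1$. Now take $F=\widetilde K\in\cS$ and let $u$ be the identity. The projection $\widetilde B\times_G\widetilde K\to\widetilde K/G=K$ is a left inverse of $f_u$. So $K$ is a retract of a space in $\bS$, and $K\in\bS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Finite wedges of copies of $\s K$ satisfy the same hypothesis, so by Proposition \ref{desusp} we may assume that $K$ is simply-connected. By Lemma \ref{arith}(a) it is enough to show that $K_p\in\cS$ for each $p$.

Choose $d$ with $H_i(K;\FF_p)=0$ for $i>d$. Then $H_i(K;\ZZ)$ is uniquely $p$-divisible for $i>d$. The $d$th stage of a homology decomposition of $K$ is thus a simply-connected finite-dimensional complex $L$ with $L_p\sim K_p$.

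The map $L\to\widehat L$ is a mod $q$ homology equivalence for every prime $q$, so its cofiber $C$ is a simply-connected rational space. The rational suspension $\s C$ is a wedge of rational spheres, whence $\ell(\s C)\leq2$. The cofiber of any map $A\to B$ has cell length at most $\ell(A)+\ell(B)$: attach the cones on the stages of $A$ one after another. The cofiber sequence $\s C\to\s^2L\to\s^2\widehat L$ therefore gives $\ell(\s^2\widehat L)<\infty$. By Proposition \ref{length}, $\widehat L$ is in $\cS$, and so is its retract $L_p$.
\end{proof}

\section{Proof of Theorem \ref{few} and Corollary \ref{appl}}

In this section limits and colimits are taken in the $\infty$-categorical sense. A limit of spaces indexed by a small $\infty$-category can be rewritten as the homotopy limit of an ordinary diagram whose values are equivalent to values of the original one \cite[\S\S4.2.3--4.2.4]{Lurie}.

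We use the following result of Kubrak, Shuklin and Zakharov \cite[\S1.3]{KSZ}, which is a version of a theorem of Horel \cite{Horel}. Integral cochains $C^*(-)$ lift to a functor from spaces to the $\infty$-category of derived binomial rings. The forgetful functor from this $\infty$-category to the derived $\infty$-category $D(\ZZ)$ is conservative and preserves sifted colimits. For nilpotent $Y$ of finite type there is a natural equivalence
\begin{equation}\label{bin}
Y\sim\mathrm{Map}\bigl(C^*(Y),\ZZ\bigr),
\end{equation}
where the right side is the space of maps of derived binomial rings.

\begin{proof}[Proof of Theorem \ref{few}]
(a) Let $\cK$ be the $\infty$-category of pointed finite complexes. Let $\cP$ be the full subcategory of finite products of spheres $S^n$ with $n\in N$, including the empty product. Say that a functor $\Phi:\cK^{\rm op}\to D(\ZZ)$ is \emph{induced} if, for each $K\in\cK$, the map
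\[
\colim_{(K\to Y)\in(K/\cP)^{\rm op}}\Phi(Y)\longrightarrow\Phi(K)
\]
is an equivalence. Induced functors are closed under colimits and shifts.

For $Y_0\in\cP$, the functor $\map_*(-,Y_0)$ is the left Kan extension of its restriction to $\cP^{\rm op}$, by the Yoneda lemma. Since chains preserve colimits, $C_*(\map_*(-,Y_0))$ is induced. Taking $Y_0=*$ shows that the constant functor $\ZZ$ is induced. Hence so are the reduced chains $\widetilde C_*(\map_*(-,S^n))$ for $n\in N$.

For finite $K$, the spaces $\map_*(K,S^n)$ form a prespectrum which represents the Spanier--Whitehead dual of $K$. Smashing with $H\ZZ$ gives a natural equivalence
\[
\colim_n\ \s^{-n}\widetilde C_*\bigl(\map_*(K,S^n)\bigr)\simeq\widetilde C^*(K).
\]
As $N$ is infinite, the colimit may be restricted to $n\in N$. So $\widetilde C^*$ is induced, and so is $C^*=\ZZ\oplus\widetilde C^*$.

The $\infty$-category $(K/\cP)^{\rm op}$ has finite coproducts, so it is sifted. Therefore $C^*(K)$ is the colimit of the $C^*(Y)$ in derived binomial rings as well. If $K$ is nilpotent, then \eqref{bin} applies to $K$ and to each $Y\in\cP$, and we get
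\[
K\sim\lim_{(K\to Y)\in K/\cP}Y .
\]
In particular, the resolving class generated by the $S^n$ with $n\in N$ contains $S^m$ for all $m\geq1$. It also contains the retract $S^0$ of $\om S^1$, so it equals $\cS$.

(b) Choose $k\geq2$ with $k\geq 2n$ for all $n\in N$. Let $X$ be the rational $k$-sphere, the telescope of the self-maps of $S^k$ of degrees $2,3,4,\dots$. For $n\in N$ the homotopy groups of $\om^kS^n$ are finite. So $\map_*(X,S^n)$ is the homotopy limit of a tower with pro-trivial homotopy groups, and is weakly contractible. But $[X,S^{k+1}]\cong H^{k+1}(X;\ZZ)\cong\Ext(\QQ,\ZZ)\neq0$. Thus the strong resolving class $\{Y\mid\map_*(X,Y)\sim*\}$ contains the given spheres and omits $S^{k+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{appl}]
The targets for which the conclusion of (a) holds form a resolving class, and those for which the conclusion of (b) holds form a strong resolving class. By Theorem \ref{few}(a) these classes contain $\cS$ and $\bS$, respectively, and Theorem \ref{main} applies. If $X$ is simply-connected, use $\map_*(X,K)\sim\map_*(X,\widetilde K)$.
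\end{proof}

\section{Proof of Theorem \ref{counter}}

We use three known results.
\begin{itemize}
\item Miller's theorem \cite{Miller}: $\map_*(B\pi,K)\sim*$ for every finite group $\pi$ and every finite-dimensional complex $K$.
\item The Zabrodsky lemma \cite[Prop.~3.4]{Dwyer}: if $F\to T\to B$ is a fibration with connected base and the inclusion of constant maps $Y\to\map(F,Y)$ is a weak equivalence, then so is $\map(B,Y)\to\map(T,Y)$. Here the mapping spaces are unpointed.
\item The theorem of Lannes and Schwartz \cite{LS}: if $E$ is simply-connected of finite type and $H^*(E;\FF_q)$ is \emph{locally finite}, that is, a union of finite modules over the Steenrod algebra, then $\map_*(B\ZZ/q,E)\sim*$.
\end{itemize}

Fix a prime $p$. By a \textbf{torsion complex} we mean a simply-connected finite complex whose reduced integral homology groups are finite $p$-groups. For such a complex $Z$, all the sets $[\s^jZ,S^n]$ are finite, by obstruction theory.

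\begin{lem}\label{detect}
Let $Z$ be a torsion complex, let $g:Z\to\om^jS^n$ be essential, and let $c\geq1$. Then there are a torsion complex $B$, all of whose cells other than the basepoint have dimension greater than $c$, and a map $b:B\to Z$ such that $gb$ is essential.
\end{lem}

\begin{proof}
Put $Y=\om^jS^n$ and let $\pi$ be a finite abelian group. The map $Y\to\map(K(\pi,i),Y)$ is a weak equivalence for $i=1$ by Miller's theorem. It is one for all $i\geq1$ by the Zabrodsky lemma, applied to path fibrations. The $c$-connected cover $Z\langle c\rangle\to Z$ is a finite composite of fibrations with such fibers $K(\pi,i)$. So it induces a weak equivalence on spaces of unpointed maps to $Y$, and hence also on spaces of pointed maps. Thus $g$ is essential on $Z\langle c\rangle$.

The reduced homology groups of $Z\langle c\rangle$ are finite $p$-groups. A homology decomposition presents this space as an increasing union of torsion complexes $B_i$ with cells of the required dimensions. The groups $[\s B_i,Y]$ are finite, so their $\lim^1$ vanishes. Therefore $g$ is essential on some $B_i$.
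\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose a sequence $(j_i,n_i)_{i\geq0}$ in which every pair of nonnegative integers occurs infinitely often. We define torsion complexes $X_0\subseteq X_1\subseteq\cdots$, starting from $X_0=S^2\cup_pe^3$. Given $X_i$, of dimension $d_i$, apply Lemma \ref{detect} with $c=pd_i$ to each of the finitely many essential homotopy classes $X_i\to\om^{j_i}S^{n_i}$. Form $X_{i+1}$ by attaching cones along cellular representatives of the resulting maps $b$. Let $X=\bigcup X_i$.

All the cells of $X$ outside $X_i$ have dimension at least $pd_i+2$. So $X$ is simply-connected and of finite type, and $H_2(X;\ZZ)=\ZZ/p$. By construction, the restriction
\[
[X_{i+1},\om^{j_i}S^{n_i}]\longrightarrow[X_i,\om^{j_i}S^{n_i}]
\]
is trivial. Hence $\lim_i[X_i,\om^jS^n]=*$ for all $j$ and $n$. The $\lim^1$ terms vanish by finiteness, so $\map_*(X,S^n)\sim*$ for all $n$. It follows that
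\begin{equation}\label{null}
\map_*(X,Y)\sim*\qquad\text{for all }Y\in\bS .
\end{equation}

Next, $H^t(X;\FF_p)=0$ for $d_i<t\leq pd_i+1$. By instability, a nonzero Steenrod square, reduced power or Bockstein of a class of degree at most $d_i$ has degree at most $pd_i$. So $H^{\leq d_i}(X;\FF_p)$ is a finite submodule, and $H^*(X;\FF_p)$ is locally finite. Let $E=\s^2X$. Its mod $p$ cohomology is locally finite, and its reduced cohomology at the other primes is zero. By the theorem of Lannes and Schwartz, $\map_*(B\ZZ/q,E)\sim*$ for every $q$.

Suppose that $\om^kE\in\bS$, and put $U=\map_*(X,E)$. Then $\om^kU\sim*$ by \eqref{null}, while $\pi_2(U)=[E,E]\neq0$. So there is a largest $t\geq2$ for which $\pi=\pi_t(U)$ is nonzero. The groups $[\s^sX_i,E]$, $s\geq2$, are finite abelian $p$-groups, and so $\pi=\lim_i[\s^tX_i,E]$. Thus $\pi$ maps onto a nontrivial finite $p$-group, and $\pi/p\pi\neq0$.

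On the other hand,
\[
\map_*(B\ZZ/p,\om^{t-2}U)\sim\map_*\bigl(\s^{t-2}X,\map_*(B\ZZ/p,E)\bigr)\sim* .
\]
The universal cover of the basepoint component of $\om^{t-2}U$ is a $K(\pi,2)$, and nullhomotopies lift to covers. So every map $B\ZZ/p\to K(\pi,2)$ is nullhomotopic. This says that $\pi/p\pi\cong H^2(B\ZZ/p;\pi)=0$, a contradiction.
\end{proof}

\end{document}
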